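\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Slow convergence for nonconvex equations]{Periodic homogenization of uniformly elliptic equations in non-divergence form can be almost as slow as $\varepsilon^{1/3}$}
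\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homogenization; periodic setting; fully nonlinear elliptic equations; Isaacs equations; rates of convergence}
\subjclass[2020]{35B27, 35B65, 35D40, 35J60, 49L25}

\begin{abstract}
Linear elliptic equations in non-divergence form with periodic coefficients homogenize at the rate $O(\ep)$.
We show that for general uniformly elliptic equations no exponent larger than $1/3$ is valid in all dimensions.
For every $\gamma>1/3$ and every sufficiently large dimension, we construct a uniformly elliptic nonconvex operator, periodic in one variable, for which the homogenization error is at least $\ep^\gamma$ for all small $\ep$.
The source term is zero, the boundary data is a cubic polynomial, and the effective solution is $C^1$ and smooth away from one point.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how slow periodic homogenization of uniformly elliptic equations in non-divergence form can be when the equation is neither linear nor convex.
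In a smooth bounded domain $U\subset\R^n$, consider
\begin{equation}\label{D-ep}
\begin{cases}
-F\left(D^2u^\ep,\frac{x}{\ep}\right)=f(x) \qquad &\text{ in } U,\\
u^\ep=g \qquad &\text{ on } \partial U.
\end{cases}
\end{equation}
Here $F:\cS^n\times\T^n\to\R$ satisfies, for some $C>0$, all $M,N\in\cS^n$ with $N\geq 0$, and all $y,y'$,
\begin{equation}\label{F-ass}
\begin{cases}
C^{-1}\tr N\leq F(M+N,y)-F(M,y)\leq C\tr N,\\
|F(M,y)-F(M,y')|\leq C(1+|M|)|y-y'|.
\end{cases}
\end{equation}
This is the class of the uniformly elliptic Isaacs equations of stochastic differential games.
Problem \eqref{D-ep} has a unique viscosity solution (Ishii, Lions \cite{IL}).
By Evans \cite{Ev}, $u^\ep$ converges uniformly to the solution of
\begin{equation}\label{D-0}
\begin{cases}
-\ol F(D^2u)=f(x) \qquad &\text{ in } U,\\
u=g \qquad &\text{ on } \partial U,
\end{cases}
\end{equation}
where $\ol F(M)$ is the only constant for which the cell problem $F(M+D^2v,y)=\ol F(M)$ is solvable on $\T^n$.

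For linear equations the size of $u^\ep-u$ is understood.

\begin{thm}[\cite{BLP,JKO,GTY}]\label{thm:linear}
Let $F(M,y)=A(y):M$ with $A\in C^{2,\alpha}$, and let $f,g$ be smooth. Then $\|u^\ep-u\|_{L^\infty(U)}\leq C\ep$.
If $n\geq2$, then for an open and dense set of matrices $A$ there are $f,g$ for which this rate is attained.
\end{thm}

The optimality is due to Guo, Tran, Yu \cite{GTY}, who traced the error to a term of order $\ep D^3u$ in the two-scale expansion.
Refinements are given by Sprekeler, Tran \cite{ST} and Guo, Sprekeler, Tran \cite{GST}.

Much less is known for nonlinear equations.
Camilli, Marchi \cite{CM} proved an algebraic rate for convex $F$, and Kim, Lee \cite{KL} obtained the rate $O(\ep)$, together with higher order expansions, for smooth concave $F$.
Without convexity, algebraic rates with small unspecified exponents go back to Caffarelli, Souganidis \cite{CS}, and to Armstrong, Smart \cite{AS} in random media.
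Sprekeler, Tran \cite{ST2} recently treated Isaacs equations under a Cordes condition.
These works leave open how much of the rate in Theorem \ref{thm:linear} survives under \eqref{F-ass} alone.
Solutions of \eqref{D-0} may be singular, by the examples of Nadirashvili, Vl\u{a}du\c{t} \cite{NV1,NV2}.
Those solutions have integrable third derivatives, however, so they do not suggest any loss in the rate.

\subsection{Main result}

We prove that almost two thirds of the exponent can be lost.

\begin{thm}\label{thm:main}
For each $\gamma>1/3$ there is $n_0$ with the following property.
If $n\geq n_0$ and $U\subset\R^n$ is a smooth bounded domain, then there exist an operator $F=F(M,y_1)$ satisfying \eqref{F-ass} and a cubic polynomial $g$ such that, with $f=0$,
\begin{equation}\label{lower}
\|u^\ep-u\|_{L^\infty(U)}\geq\ep^\gamma\qquad\text{ for all sufficiently small } \ep>0.
\end{equation}
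The effective solution $u$ belongs to $C^1(\ol U)$ and is smooth except at one point.
\end{thm}

\begin{rem}
The operator and the data do not depend on $\ep$.
The error is not a boundary effect: the proof gives \eqref{lower} for every solution of $F(D^2u^\ep,x/\ep)=0$ in $U$, whatever its boundary values.
\end{rem}

\begin{rem}
In dimension $n$ the construction gives the exponent $\frac13+O(n^{-1/2})$.
It needs a very large dimension and ellipticity ratio, and says nothing about small dimensions.
We do not prove a matching upper bound in this paper.
\end{rem}

Let us describe informally where the exponent comes from.
The function $u$ is built by repeatedly replacing a cubic polynomial with many small copies of a cubic, of diameter $r$, on each of which $Du$ varies by $\rho$.
The gradients at the centers of the copies run through a lattice of mesh $\rho$, and copies with equal gradients are at distance $r/\rho$ from each other.
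We join the copies by a network of segments along which $Du$ is affine.
When the ellipticity ratio is large, the normalized error $w$ is almost concave along such segments.
Minimizing $w+|x|^2+|Du|^2$ over the copies, we find one on which $w$ is within $\rho^2+r\cdot r/\rho$ of an affine function plus an infinitesimal translation of $u$.
A copy has amplitude $\rho r$, so in this step the relative error grows only by the factor
\[
\frac{\rho}{r}+\frac{r}{\rho^2},
\]
which is of order $r^{-1/3}$ for the best choice $\rho=r^{2/3}$.
At scale $\ep$, the term $\ep D^3u$ forces a relative error of order one.
Hence the error at scale one is at least about $\ep^{1/3}$.

The difficulty is to make such a function solve one uniformly elliptic equation.
At each step we set aside a small group of coordinates, in which the Hessian is hardly changed and records both the position and the history of a point.
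The groups are used in rotation, which costs little in high dimensions.

Several tools are borrowed.
Defining an operator from the set of Hessians of a given function is the method of \cite{NV1,NV2}.
The corrugations and their iteration are in the spirit of Nash \cite{Na} and M\"uller, \v{S}ver\'ak \cite{MS}; see Le, Sun, Tran \cite{LST} for a recent construction of this kind for linear equations in non-divergence form.
The passage from one scale to the next is a compactness argument of the type used in \cite{CC,Sa}.
The source of error at the last scale is a nonlinear version of the one in \cite{GTY}.

\subsection{Organization of the paper}
The function $u$ is constructed in Section \ref{sec:u}.
In Section \ref{sec:F}, we compare its Hessians at different points and define $F$.
Section \ref{sec:lin} contains the main estimate, for the linearized equation.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

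\subsection*{Notations}
We write $\T^n=\R^n/\Z^n$, $\cS^n$ for the symmetric matrices, and $A:M=\tr(AM)$.
For an index set $I$, $\R^I$ is the corresponding coordinate subspace, $x_I$ the projection of $x$ on it, and $D^2_I$ the Hessian in these variables.
Fix $\chi_0\in C_c^\infty((-2,2),[0,1])$ equal to $1$ on $[-1,1]$, and let $\chi(x)=\prod_i\chi_0(x_i)$ in any dimension.
The Pucci operator is
\[
\cM_\Lambda(M)=\max\{A:M \,:\, \Lambda^{-1}I\leq A\leq\Lambda I\}.
\]
From now on, points of $U$ are denoted by $X,Z$, and $x$ is reserved for local coordinates.

\section{Construction of the effective solution}\label{sec:u}

After a translation and a dilation, we assume $[-1,1]^n\subset U$.
Fix integers $m\geq2000$ and $n\geq10^8m^2$.
We then choose, in this order, a small $c_1\leq 1/100$, large integers $R,K,K_1,K_2$, a small $c_0$, and a small $a$ such that $1/a$ is an integer.
Put
\[
\tau=c_0a^5,\qquad \kappa=a^{1/20},\qquad L=5K_2\lceil a^{-400/m}\rceil .
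\]
Unless stated otherwise, the constants $c,C$ and those in $O(\cdot)$ do not depend on $a$.
In estimates where $c_0$ is displayed, they do not depend on $c_0$ either.

\subsection{The polynomials}
Split $\{1,\dots,n\}$ into groups $G_k$, $k\in\Z/m\Z$, with $n/(2m)\leq|G_k|\leq2n/m$.
Split each group further as $G_k=\{t_k\}\cup\Sigma_k\cup Y_k$ with $|\Sigma_k|=2$.

\begin{lem}\label{lem:poly}
For each $k$ there are a cubic form $T_k(x)$ and quadratic forms $b_{k,0},\dots,b_{k,2000n}$ in $x_{Y_k}$ with the following properties.
They have integer coefficients and degree at most one in each variable.
Each monomial of $T_k$ contains at least two variables from $Y_k$, and some index $i_k\in Y_k$ does not occur in $b_{k,0}$.
For every nonzero $(h,\vartheta,\lam)\in\R^n\times\R\times\R^{2000n}$, the matrix
\[
\sH_k(h,\vartheta,\lam)=D^2_{Y_k}\Big(h\cdot DT_k+\vartheta b_{k,0}+\sum_{i\geq1}\lam_ib_{k,i}\Big)
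\]
has at least $20$ positive and $20$ negative eigenvalues.
\end{lem}

\begin{proof}
Take disjoint sets $Y^1,Y^2\subset Y_k$ with $40l$ elements each, where $l^2>2001n$.
Identify $\R^{Y^j}$ with the pairs $(A,B)$ of $l\times20$ matrices, and consider the $l^2$ entries of $AB^T$ as quadratic forms on $\R^{Y^j}$.
Any nonzero linear combination of them has at least $20$ eigenvalues of each sign.
Assign distinct forms on $\R^{Y^1}$ to the $b_{k,i}$ and to the indices $i\notin Y^1$, and distinct forms on $\R^{Y^2}$ to the indices $i\in Y^1$.
Let $T_k$ be the sum over $i$ of $x_i$ times the form assigned to $i$.
Then $\sH_k(h,\vartheta,\lam)$ restricts to a nonzero combination on $\R^{Y^1}$ or on $\R^{Y^2}$. Take $i_k\in Y^2$.
\end{proof}

Set
\[
P_k(x,\lam)=T_k(x)+b_{k,0}(x)+\sum_{i\geq1}\lam_ib_{k,i}(x),\qquad\text{ so that }\quad D^2_{Y_k}P_k=\sH_k(x,1,\lam).
\]
The polynomial $P_k$ is jointly affine in the variables outside $Y_k$, and $\sH_k$ is trace free.
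By compactness and the min-max principle,
\begin{equation}\label{saddle}
\begin{gathered}
\text{on each subspace of $\R^{Y_k}$ of codimension at most $19$, $\sH_k(h,\vartheta,\lam)$}\\
\text{has eigenvalues of both signs of size at least $c|(h,\vartheta,\lam)|$.}
\end{gathered}
\end{equation}

\subsection{The tree of cells}
Let $\mu^k_i=a^{6-j}$ if $i\in G_{k-j}$ with $1\leq j\leq5$, and $\mu_i^k=1$ otherwise.
Let $\cQ_k=\{x : |x_i|\leq\mu_i^k \text{ for all } i\}$.
Let $\Delta_k$ be the diagonal matrix equal to $1$ on $G_k$ and to $a^3$ elsewhere, and put $\sD_k=\Delta_0\cdots\Delta_{k-1}$.
A \emph{frame} of generation $k$ is a matrix
\[
S=I+\sum_{j=1}^5e_{t_{k-j}}\otimes\sigma_j,
\]
where the entries of $\sigma_j$ lie in $a^{10}\Z$, are bounded by $2c_1$ on the groups $G_{k-i}$ with $1\leq i<j$, and are bounded by $2c_1a^3$ elsewhere.
Frames and their inverses are bounded.

A \emph{cell} of generation $k$ is a set
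\[
Q=\{X \,:\, x\in\cQ_k\},\qquad x=S\sD_k^{-1}(X-X_Q).
\]
We write $rQ$ for the set where $x\in r\cQ_k$.
To express a function \emph{in the units of $Q$}, we divide it by $\tau^k$ and use the variable $x$.
Since $\|\sD_j^{-1}\sD_k\|\leq a^{3(k-j)(1-1/m)-3}$, the change of units from generation $j$ to generation $k>j$ multiplies the norm of a Hessian by at most
\begin{equation}\label{units}
a^{(k-j)/2-7}.
\end{equation}

The root is the cell with $k=0$, $X_Q=0$, $S=I$.
We now define the children of a cell $Q$ of generation $k$.
Abbreviate $t=t_k$, $Y=Y_k$, $Y'=Y_{k+1}$, $\mu=\mu^k$, $\mu'=\mu^{k+1}$.
Note that
\[
\mu_i'=a^5\quad(i\in G_k),\qquad a^3\mu'_i\leq a^2\mu_i\quad(i\notin G_k).
\]
Write $x=(z,s,\eta)$, where $s=x_{\Sigma_k}$, $\eta=x_Y$, and $z$ collects the other coordinates.
Let $\cE=G_{k+1}\cup G_{k-1}\cup\dots\cup G_{k-5}$, and let $\cB$ be the complement of $\cE\cup G_k$.

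\medskip

\noindent{\bf Nodes.}
A \emph{plane} is a hyperplane $H=\{f_H=0\}$ of the $z$-space with
\[
f_H(z)=z_t+p\cdot z-\beta,\qquad p_{G_k}=0,\quad p_\cB\in a^2\Z^\cB,\quad p_\cE\in a^6\Z^\cE,\quad\beta\in a^{13}\Z.
\]
We call $p$ its slope.
There are at most $a^{-200n/m}$ quadruples $(p_\cE,\beta,z_\cE,\eta)$ with $z_\cE\in a^7\Z^\cE$, $\eta\in a^2\Z^Y$ and all entries bounded by $n$.
As $|\cB|\geq n/2$, we can fix an injection $\iota$ of these quadruples into $(5K_2\Z\cap[0,L))^\cB$.

A \emph{node} is a triple $\nu=(H,z_\nu,\eta_\nu)$ such that $H$ is a plane with $|p|_\infty\leq c_1$, $z_\nu\in H$, $(z_\nu)_\cE\in a^7\Z^\cE$, $\eta_\nu\in a^2\Z^Y$, $(z_\nu,0,\eta_\nu)\in\frac18\cQ_k$, and
\begin{equation}\label{lattice}
(z_\nu)_\cB\in La\,(p_\cB+\Z^\cB)+a^3\iota\big(p_\cE,\beta,(z_\nu)_\cE,\eta_\nu\big).
\end{equation}
The point $(z_\nu)_\cB$ lies in $5K_2a^3\Z^\cB$.
It determines $\iota$, by reduction modulo $La^3$, and then $p_\cB$.
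So the $\cB$-coordinates of distinct nodes are at least $5K_2a^3$ apart in the norm $|\cdot|_\infty$, and there are at most $a^{-3n}$ nodes.

\medskip

\noindent{\bf Children.}
Near a node we use the coordinates
\[
\xi=3R\,e_{i_{k+1}}+\Delta_k^{-1}(I+e_t\otimes p)\big(x-(z_\nu,0,\eta_\nu)\big).
\]
Then $\xi=\tilde S\sD_{k+1}^{-1}(X-X_{Q'})$ for some point $X_{Q'}$, where
\[
\tilde S=I+\sum_{j=0}^5e_{t_{k-j}}\otimes\tilde\sigma_j,\qquad\tilde\sigma_0=\Delta_kS^Tp,\qquad\tilde\sigma_j=a^{-3}\Delta_k\sigma_j\quad(j\geq1).
\]
All entries of $\tilde\sigma_0$ are bounded by $2c_1a^3$.
Delete the term $j=5$ and round the entries of the other $\tilde\sigma_j$ toward zero to $a^{10}\Z$.
The result is a frame $S'$ of generation $k+1$.
The \emph{child} $Q'$ at $\nu$ is the cell with center $X_{Q'}$ and frame $S'$.

Its coordinates $\xi'=S'\tilde S^{-1}\xi$ differ from $\xi$ only in the components $t_k,\dots,t_{k-5}$.
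Up to a linear map of norm $O(a^{10})$, the difference is $e_{t_{k-5}}$ times a linear form whose coefficients are $O(c_1)$ on $G_k,\dots,G_{k-4}$ and $O(a^3)$ elsewhere.
Hence
\begin{equation}\label{near-id}
\text{the map }\ (\xi_i/\mu_i')_i\mapsto(\xi_i'/\mu_i')_i\ \text{ is }\ I+O(a).
\end{equation}
In particular, the children are disjoint and lie in $\frac14Q$.

\medskip

\noindent{\bf Lifetimes.}
Let $N_j=m\lceil(1+1/m)^j\rceil$.
The root has lifetime $\infty$.
A cell of generation $k$ with lifetime $\infty$ passes this lifetime to one child, and gives the smallest $N_j\geq m(k+1)$ to the others.
Finite lifetimes are inherited.
A cell whose generation equals its lifetime is \emph{terminal}, and has no children.
The number of lifetimes present in one generation is bounded in terms of $m$.
We number them within each generation, and call the number of the lifetime of a cell its \emph{flag}.
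The cells with infinite lifetime shrink to a point $X_\infty$.

\medskip

\noindent{\bf Labels.}
The \emph{symbol} of a child consists of the frame of its parent, its node, and its flag.
There are at most $a^{-60n}$ symbols.
Assign to them \emph{codes} in the ball of radius $a/2$ of $\R^{2000n}$, at mutual distance at least $4\kappa a$.
The root has \emph{label} $0$, and a child of a cell with label $\lam$ has label
\begin{equation}\label{label}
\lam'=\kappa\lam+(\text{code of its symbol}).
\end{equation}
All labels satisfy $|\lam|\leq a$.
Two cells of the same generation have the same \emph{type} if the last $41$ symbols in their lines of descent agree (all of them, if there are fewer).
If their types differ, then by \eqref{label} their labels satisfy
\begin{equation}\label{label-gap}
|\lam-\tilde\lam|\geq\kappa^{41}a\geq a^4 .
\end{equation}

\subsection{Corrugations and the network}\label{sub:net}
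Let $Q$ be a non-terminal cell of generation $k$.
We regard its label as a parameter in the ball $|\lam|\leq a$.
Fix a node $\nu$.
Let $\xi^\circ$ be $\xi$ with its $G_k$-components replaced by zero.
Write $\Sigma_{k+1}=\{i',i''\}$ and $\zeta=\chi(\xi_{Y'}/R)$, and set
\begin{align*}
V_0&=P_{k+1}(\xi^\circ,0)+\xi_{i'}\xi_{i''},\\
V&=V_0+\zeta\big(P_{k+1}(\xi',\lam')-P_{k+1}(\xi^\circ,0)\big),\qquad\qquad f_\nu=\xi_t+a^5V.
\end{align*}
The expression multiplied by $\zeta$ is a quadratic form in $\xi_{Y'}$ whose coefficients are linear in $\xi'-\xi^\circ$ and $\lam'$.
So for $|\xi_{G_k}|_\infty\leq2$, with derivatives taken in $\xi$ and $C_n$ depending only on $n$,
\begin{align}
|D^2_{Y'}V-\sH_{k+1}(\xi^\circ,1,0)|&\leq C_n(1+c_1|\xi^\circ|),\label{V2}\\
|D^2_{Y'}\partial_iV-\sH_{k+1}(e_i,0,0)|&\leq C_n\big(c_1+R^{-1}(1+c_1|\xi^\circ|)\big)\qquad(i\notin G_k).\label{V3}
\end{align}

Along the directions $e_{i'}\pm e_{i''}$, the function $V_0$ is a parabola with leading coefficient $\pm1$.
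We can therefore choose $K$ so that the following holds.
\begin{equation}\label{chord}
\parbox{0.85\textwidth}{If $|\xi_i|\leq4R\mu_i'$ for all $i\notin Y$, then $\xi$ lies on a segment parallel to $e_{i'}+e_{i''}$ or to $e_{i'}-e_{i''}$ whose endpoints satisfy $\xi_t+a^5V_0=0$ and $|\xi_{i'}|,|\xi_{i''}|\leq K$.}
\end{equation}
Let $\cR$ be the box of all $\xi^\circ$ with $|\xi_{i'}|,|\xi_{i''}|\leq K$ and $|\xi_i|\leq4R\mu_i'$ for the other $i\notin G_k$.
The \emph{ports} of $\nu$ are the points of the hypersurface $\{\xi_t=-a^5V_0\}$, in the $z$-space, that lie over the vertices of $\cR$ or over $3Re_{i_{k+1}}$.
The last port is $z_\nu$, and the tangent hyperplane there is the plane of $\nu$.
Near all ports, $\zeta=0$.

\begin{lem}\label{lem:port}
Let $\pi$ be a port of $\nu$. Then $\pi_\cE\in a^7\Z^\cE$, $|\pi-z_\nu|\leq Ca^3$, and $|\pi_i-(z_\nu)_i|\leq Ca^2\mu_i$ for all $i$.
The tangent hyperplane $H(\pi)$ of the hypersurface at $\pi$ is a plane, and its slope is $p+O(a^2)$.
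\end{lem}

\begin{proof}
The estimates follow from the definition of $\xi$.
The slope of $H(\pi)$ is $p+a^2DV_0(\xi^\circ)$.
At a port, $\xi_{Y'},\xi_{i'},\xi_{i''}$ are integers, and the other components of $\xi^\circ$ lie in $a^4\Z$.
Since $P_{k+1}$ is affine in the variables outside $Y'$, the $\cB$-components of $DV_0$ are integers, while $V_0$ and the other components of $DV_0$ lie in $a^4\Z$.
Thus the slope is admissible.
Moreover $\pi_i\in a^7\Z$ for $i\neq t$ and $\pi_t\in a^{13}\Z$, so the constant term of $f_{H(\pi)}$ lies in $a^{13}\Z$.
\end{proof}

The \emph{core} of $\nu$ is the set where $|\eta|_\infty<\frac14$ and $|\xi_i|<K_1\mu_i'$ for all $i\notin Y$.
Here $K_1>K+4R$ exceeds $|V_0|$ on $\cR$.
Fix $\Psi\in C_c^\infty(\R)$ that is the identity on an interval containing the values of $f_\nu/a^5$ on the core.
After this choose $K_2>K_1$, and define
\[
\varphi_\nu=a^5\,\Psi\Big(\frac{f_\nu}{a^5}\Big)\,\chi\Big(\frac{\xi^\circ}{K_2}\Big)\,\chi_\Sigma,\qquad\chi_\Sigma=\chi\Big(\frac{s}{K_2a^5}\Big).
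\]
The $\varphi_\nu$ have disjoint supports, and $\varphi_\nu=f_\nu$ on the core.

We now connect the ports.
To the finitely many planes $H=H(\pi)$, assign distinct points $s_H\in\{10K_2a^5\}\times[0,a^5]$.
The \emph{network} $\cN$ is the part inside $\frac15\cQ_k$ of the following subsets of the $(z,s)$-space:
\[
H\times\{s_H\},\qquad\{\pi\}\times\R s_{H(\pi)},\qquad\{\pi\}\times\R(0,1).
\]
Lines over distinct ports are disjoint, and the lines over $\pi$ meet $H\times\{s_H\}$ only if $H=H(\pi)$.
So we obtain a smooth function $f_\cN$ near $\cN$ by setting
\begin{equation}\label{f-net}
f_\cN=\begin{cases}
f_H&\text{ near } H\times\{s_H\},\\
\chi_\Sigma f_\nu+(1-\chi_\Sigma)f_{H(\pi)}&\text{ near the lines over a port $\pi$ of $\nu$}.
\end{cases}
\end{equation}
Near $\cN$, the function $\tilde f=f_\cN-\sum_\nu\varphi_\nu$ does not depend on $(\eta,\lam)$ and vanishes in the cores.
On $\cN$ we have $\tilde f=0$ and $|D\tilde f|\leq C$.
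Let
\[
\varphi_0=\chi_\cN\,\delta_0\Psi(\tilde f/\delta_0),
\]
where the cutoff $\chi_\cN(z,s)$ equals $1$ near $\cN$ and is supported in a small neighborhood of $\cN$.
For $\delta_0$ small enough, $|\varphi_0|\leq a^{10}$, $|D\varphi_0|\leq C$, and
\begin{equation}\label{phi0}
D^2\varphi_0=\chi_\cN\Psi'(\tilde f/\delta_0)\,D^2\tilde f+O(a^{10})\qquad\text{ on the kernel of } D\tilde f.
\end{equation}
The function $\varphi=\varphi_0+\sum_\nu\varphi_\nu$ equals $f_\cN$ near $\cN$, and equals $f_\nu$ on the core of $\nu$.

\subsection{The function $u$}
We start from $P_0(X,0)$ and modify it generation by generation.
When a cell $Q$ of generation $k$ is reached, the current function will have the form
\[
P_k(x,\lam)+q(x)+E(x,\lam)
\]
on $Q$, in the units of $Q$ and up to an affine function. At the root, $q=E=0$.
If $Q$ is terminal, we leave this polynomial as it is and call it $W$.
Otherwise we replace it by
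\begin{equation}\label{W}
W(x,\lam)=P_k+q+(1-\chi_Q)E+c_0\chi_Q\,\varphi,\qquad\chi_Q=\chi\big((4x_i/\mu_i)_i\big).
\end{equation}
The change is supported in the interior of $\frac12Q$. We call $W$ the \emph{profile} of $Q$.

\begin{lem}\label{lem:W}
The induction can be carried out so that the following hold for $x\in\cQ_k$ and $|\lam|\leq a$.
\begin{itemize}
\item[(i)] $q$ is a quadratic form with $|D^2q|\leq a^{-14}$. Each of its monomials contains a variable from $Y_{k-1}\cup\dots\cup Y_{k-40}$ or from one of the sets $\Sigma_j$.
\item[(ii)] $E$ is a cubic polynomial in $x$, affine in $\lam$, with $|E|\leq a^{11/2}$ and $|D_\lam E|\leq a^4$.
\item[(iii)] The space $\{\eta=0\}$ has a basis, $O(a)$-close to the standard one in the variables $x_i/\mu_i$, along each vector of which $D_xE$ and $D_\lam E$ are affine.
\item[(iv)] Cells of the same generation and type have the same frame and profile. Only finitely many profiles occur.
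\item[(v)] With $\tilde W=W-P_k$, we have $|D_Y^2\tilde W|\leq Cc_0a^5$ and $|D_{x,\lam}D^2_Y\tilde W|\leq Cc_0$.
\end{itemize}
\end{lem}

\begin{proof}
A child $Q'$ lies in the part of the core where $\zeta=1$. There,
\[
\tau^{-1}W=P_{k+1}(\xi',\lam')+\xi_{i'}\xi_{i''}+\tau^{-1}(P_k+q)+\text{affine}.
\]
Let $x_c$ be the center of $Q'$. We call
\[
\xi_{i'}\xi_{i''}+\tfrac1{2\tau}D^2P_k(x_c,0)(x-x_c)\cdot(x-x_c)
\]
the quadratic form born with $Q'$.
Its Hessian is at most $a^{-6}$ in the units of $Q'$, and by \eqref{units} at most $a^{i/2-13}$ after $i$ more generations.
Define $q'$ as the sum of the forms born with $Q'$ and its $39$ nearest ancestors, recentered at $x_c$.
Define $E'$ as the form born $40$ generations earlier, if there is one, plus
\begin{equation}\label{E-new}
\tau^{-1}\Big(T_k+\sum_{i\geq1}\lam_ib_{k,i}\Big)(x-x_c),
\end{equation}
where $\lam$ is expressed through $\lam'$ by \eqref{label}.
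The linear parts of our changes of variables only rescale the coordinates other than the $t_j$, so (i) follows.
On $Q'$ we have $|\eta-\eta_\nu|_\infty\leq a^5$ and $|x-x_c|\leq Ca^3$, and $|\lam'|\leq a$ implies $|\lam|\leq2a/\kappa$. This gives (ii).
The $\xi_i$-direction is a coordinate direction of $x$ if $i\in Y$, and has no $Y$-component otherwise.
In both cases the first derivatives of \eqref{E-new} are affine along it, so (iii) follows from \eqref{near-id}.

The data $S',q',E'$ are determined by the last $41$ symbols, and the flags of the children of $Q'$ are determined by its generation and flag. This proves (iv).

For (v), note that $D^2_Yq=0$ and that $\varphi_0$ does not depend on $(\eta,\lam)$.
Each $\varphi_\nu$ is $a^5$ times a function of $(\xi_t/a^5,s/a^5,\xi^\circ,\eta,\lam)$ with bounded derivatives.
Differentiating $\chi_Q$ or $E$ in $x_i$ costs a factor $C/\mu_i\leq Ca^{-5}$, and $\mu_i=1$ on $Y$.
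Together with (ii), this gives (v).
\end{proof}

Let $u$ be the limit of the construction.
Any point other than $X_\infty$ has a neighborhood on which only finitely many changes are made, so $u$ is smooth there.
The changes in generation $k$ have gradient at most $C(a)\tau^ka^{-3k}$, so $u\in C^1(\ol U)$.
On $\partial U$, $u$ equals the cubic polynomial $g=P_0(\cdot,0)$.

\section{Analysis of the Hessians of $u$}\label{sec:F}

\subsection{Differences of Hessians are indefinite}
The constant $C_*$ below depends on all parameters, including $a$.

\begin{lem}\label{lem:pair}
Let $Q$ be a cell of generation $k$ with label $\lam$, let $X\in\frac9{10}Q$ have coordinates $x$, and let $Z\in\ol U$.
Assume that neither point lies in $\frac12Q'$ for a cell $Q'$ of generation $k+1$.
If $Z$ lies in a cell of the same generation and type as $Q$, with coordinates $\tilde x$ and label $\tilde\lam$, put $d=|x-\tilde x|+|\lam-\tilde\lam|$. Otherwise put $d=1$.

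Then, in the units of $Q$, the matrix $M=D^2u(X)-D^2u(Z)$ satisfies $|M|\leq C_*d$.
Its restriction to the hyperplane $\{dX_1=0\}$ has eigenvalues of both signs of size at least $d/C_*$.
\end{lem}

\begin{proof}
Let $j$ be the largest generation, not exceeding $k$, of a cell containing $Z$.
If $Z$ is outside the root, take $j=0$ and extend the profile of the root by $P_0$.
Near $X$ and $Z$, the function $u$ is given by the corresponding profiles.
The upper bound follows from Lemma \ref{lem:W}(iv) and \eqref{units}.

If $Z$ is in a cell of the same generation and type as $Q$, Lemma \ref{lem:W}(v) gives
\[
M=\sH_k(x-\tilde x,0,\lam-\tilde\lam)+O(c_0d)\qquad\text{ on }\R^{Y_k},
\]
and \eqref{saddle} applies.

In the remaining cases, let $\cV$ consist of the vectors of $\R^{Y_k}$, in the variable $X$, that are annihilated by $dX_1$ and by the covectors $\sigma_i$ of both frames.
If $j<k$, let $\nu$ be the node of the cell of $Z$ whose $\cB$-coordinates are within $2K_2a^3$ of those of $Z$.
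We then also require the vectors to be annihilated by $p$, $Df_\nu(Z)$ and $D\tilde f(Z)$, as far as these exist.
Thus $\cV$ has codimension at most $14$ in $\R^{Y_k}$.
Both frames act trivially on $\cV$, and
\[
D^2u(X)=\sH_k(x,1,\lam)+O(c_0a^5)\qquad\text{ on }\cV.
\]
By \eqref{saddle}, it suffices to write $M|_\cV$ as a value of $\sH_k$ plus a much smaller error, the argument of $\sH_k$ having norm at least $ca^5$.

\medskip

\noindent{\bf Case 1:} $j=k$.
Here $M=\sH_k(x-\tilde x,0,\lam-\tilde\lam)+O(c_0a^5)$ on $\cV$, and we use \eqref{label-gap}.
If $Z$ is outside the root, we use $|x-\tilde x|\geq a^5/10$ instead.

\medskip

\noindent{\bf Case 2:} $j=k-1$.
We use the notation of Section \ref{sub:net} for the cell containing $Z$, so that $Y'=Y_k$.
The Hessians of $P_j$ and $q$ vanish on $\cV$.
By \eqref{W}, \eqref{f-net} and \eqref{phi0}, in the units of $Q$,
\[
D^2u(Z)=\vartheta\,D^2_{Y'}V+\mathrm{Err}+O(c_0a^5)\qquad\text{ on }\cV,
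\]
for some real number $\vartheta$.
The term $\mathrm{Err}$ comes from the second derivatives of $\chi(\xi^\circ/K_2)$.
It vanishes unless $|\xi_{Y'}|_\infty\geq K_2$, and is at most $C_n\|\Psi\|_{L^\infty}K_2^{-2}$, which is small.
If $\vartheta=0$, and in particular if there is no such node or the cell is terminal, we are done.
Otherwise $|\xi^\circ|_\infty\leq2K_2$.

If $|\xi_{Y'}|_\infty\leq R$, then $\zeta=1$, and on $\cV$
\[
M=\sH_k\big((x,1,\lam)-\vartheta(\xi',1,\lam')\big)+O(c_0a^5).
\]
As $\xi'$ is bounded, the argument has norm at least $c|x-\xi'|$.
Since $Z$ is not in a cell of generation $k$, we have $\xi'\notin\cQ_k$, and so $|x-\xi'|\geq a^5/10$.

If $|\xi_{Y'}|_\infty>R$, we use \eqref{V2}.
For $R\geq4\sqrt n$, the vector $(x,1,\lam)-\vartheta(\xi^\circ,1,0)$ has norm at least $C_n^{-1}(1+|\vartheta||\xi^\circ|)$.
The error $C_n|\vartheta|(1+c_1|\xi^\circ|)+|\mathrm{Err}|+O(c_0a^5)$ is much smaller, by the choice of $c_1$, $R$ and $K_2$.

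\medskip

\noindent{\bf Case 3:} $j\leq k-2$.
It is enough to show that $D^2u(Z)|_\cV$ tends to $0$ with $a$, in the units of $Q$.
If $k-j\leq m/2$, the Hessians of $P_j$ and $q$ again vanish on $\cV$.
So the profile of the cell of $Z$ has Hessian $O(1/a)$ on $\cV$, and the change of units multiplies this by $(a/c_0)^{k-j}$.
If $k-j>m/2$, that Hessian is at most $a^{-15}$ on $\cV$ by Lemma \ref{lem:W} and \eqref{phi0}, and we use \eqref{units}.
\end{proof}

\subsection{The operator $F$}
Given $X,Z\neq X_\infty$, apply Lemma \ref{lem:pair} to a cell $Q$ of largest generation such that $\frac12Q$ contains one of the two points.
If there is no such cell, apply \eqref{saddle} to $P_0$.
We find $\Lambda_0$ such that
\begin{equation}\label{cone}
\cM_{\Lambda_0}\big(D^2u(X)-D^2u(Z)\big)\geq|D^2u(X)-D^2u(Z)|\qquad\text{ for all }X,Z\neq X_\infty.
\end{equation}
For a large $\Lambda\geq\Lambda_0$, to be fixed in Section \ref{sec:proof}, set
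\[
G(M)=\inf_{Z\neq X_\infty}\cM_\Lambda\big(M-D^2u(Z)\big).
\]
By \eqref{cone}, $G$ is finite, has ellipticity constants $\Lambda^{-1},\Lambda$, and satisfies $G(D^2u)=0$ away from $X_\infty$.

We place the oscillations at the Hessians of the terminal cells.
The generation $N$ of a terminal cell is a multiple of $m$, so $\sD_N=r_NI$ with
\[
r_N=a^{3N(1-1/m)}.
\]
Fix a nonzero smooth $\theta_0$ supported in the interior of $\frac12\cQ_0$.
Let $\theta(X)=\ep_1\tau^Nr_N^{-2}\theta_0(x)$ in each terminal cell, and $\theta=0$ elsewhere.
Lemma \ref{lem:pair}, applied as above, gives
\[
|\theta(X)-\theta(Z)|\leq C(a)\,\ep_1\big|\big(D^2u(X)-D^2u(Z)\big)|_{e_1^\perp}\big|.
\]
Fix $\ep_1>0$ with $C(a)\ep_1\leq\Lambda^{-3}$.
By Lipschitz extension, there is a function $\Theta$ on $\cS^n$, with Lipschitz constant $\Lambda^{-3}$ and depending only on $M|_{e_1^\perp}$, such that $\Theta(D^2u)=\theta$.
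Define
\begin{equation}\label{def-F}
F(M,y)=G\big(M-\Theta(M)\sin(2\pi y_1)\,e_1\otimes e_1\big).
\end{equation}

\begin{prop}\label{prop:F}
The operator $F$ satisfies \eqref{F-ass}, and $\ol F=G$. The function $u$ solves \eqref{D-0} with $f=0$.
\end{prop}

\begin{proof}
The conditions \eqref{F-ass} follow from the ellipticity of $G$ and the Lipschitz bound on $\Theta$.
Let $\omega(y_1)=-(2\pi)^{-2}\sin(2\pi y_1)$.
The function $v=\Theta(M)\omega$ satisfies $F(M+D^2v,y)=G(M)$, so $\ol F=G$.

It remains to check the equation at $X_\infty$.
Suppose that $u-\psi$ has a strict local extremum there, with $\psi$ smooth.
For small $\delta\neq0$, the function $u-\psi-\delta X_1$ has a nearby extremum, which is not at $X_\infty$ because $u\in C^1$.
The viscosity inequality holds at that point, and we let $\delta\to0$.
\end{proof}

\section{Analysis of the linearized equation}\label{sec:lin}

In this section we work in the units of a non-terminal cell of generation $k$, with profile $W$ and any fixed $|\lam|\leq a$.
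Let $O$ be the interior of $\frac9{10}\cQ_k$ with the sets $\frac12Q'$ of all children removed.
The \emph{window} of the cell is the set
\[
\tfrac34e_{i_k}+\tfrac1{100}\cQ_k .
\]
A \emph{variation} is a function $J=\ell+h\cdot D_xW+h'\cdot D_\lam W$, where $\ell$ is affine and $h,h'$ are constant.

\begin{defn}
A lower semicontinuous function $w:O\to[0,\infty]$ is a \emph{supersolution} if, whenever a smooth $\psi$ touches $w$ from below at a point $x$, there is a variation $J$ with $D^2\psi(x)+D^2J(x)\leq0$.
\end{defn}

The following is the main estimate of the paper.

\begin{prop}\label{prop:key}
Let $w$ be a supersolution with $w\leq1$ at some point of the window.
Then there are a child $Q'$ and a variation $J=\ell+h\cdot D_xW$ such that
\[
w>J\ \text{ on }\partial Q',\qquad w<J+C_1L^2a^4\ \text{ at an interior point of the window of }Q'.
\]
The constant $C_1$ does not depend on $a$.
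\end{prop}

\subsection{Concavity along null segments}
A segment in $O$ with direction $e$ is \emph{null} if $D^2J\,e\cdot e=0$ for all variations $J$, on the segment and on its small translates in the directions of $\R^Y$.

\begin{lem}\label{lem:restrict}
Let $w$ be a supersolution.
\begin{itemize}
\item[(i)] Let $\Pi$ be an affine subspace containing the directions of $\R^Y$. On a relatively open subset of $\Pi\cap O$, let $B(x)\geq0$ be tangent to $\Pi$, with $B:D^2J=0$ for all variations. Then $B:D^2(w|_\Pi)\leq0$ there in the viscosity sense.
\item[(ii)] $w$ is concave along null segments.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $w-\psi$, restricted to $\Pi$, has a finite strict local minimum at $x_0$.
As $\delta\to0$, the function $w-\psi+\dist(\cdot,\Pi)^2/\delta$ has local minima $x_\delta\to x_0$.
We obtain variations $J_\delta$ with $D^2\psi+D^2J_\delta\leq0$ at $x_\delta$ in the directions of $\Pi$.
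In particular, $D_Y^2J_\delta(x_\delta)$ is bounded above.
By \eqref{saddle} and Lemma \ref{lem:W}(v), the coefficients $h,h'$ of $J_\delta$ stay bounded.
Hence $D^2\psi(x_0)+D^2J(x_0)\leq0$ in the directions of $\Pi$, for some variation $J$. This proves (i).

For (ii), apply this conclusion to the affine subspace spanned by the segment and $\R^Y$, and penalize once more by the squared distance to the line of the segment.
Neither the penalty nor the variations have a second derivative in the direction $e$.
Thus $w''\leq0$ on the segment in the viscosity sense.
\end{proof}

Variations are affine along null segments, so (ii) also holds for $w-J$.
The following segments are null, provided they lie in $O$.
\begin{itemize}
\item[(N1)] Segments in one of the planes or lines of $\cN$, at fixed $|\eta|_\infty<\frac14$.
\item[(N2)] Segments in a core along which $\xi_{Y'}$ and $\eta$ are constant, or along which only one component of $\eta$ varies.
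\item[(N3)] In the part of a core where $|\xi_{Y'}|_\infty>2R$, the lifts to $\{f_\nu=0\}$ of coordinate segments in $\xi^\circ$, at fixed $(s,\eta)$.
\item[(N4)] Segments outside $\frac12\cQ_k$ in the directions of Lemma \ref{lem:W}(iii).
\end{itemize}
Indeed, $D_xP_k$ and $D_\lam P_k$ are affine along all of them.
For (N1), $Df_\cN$ is constant along the segment, because $f_\nu$ and $f_{H(\pi)}$ agree to first order at $\pi$.
For (N2), $V-\xi_{i'}\xi_{i''}$ is affine in the variables outside $Y'$.
For (N3), $V_0$ has degree at most one in each variable, which also shows that the lifts are straight.

We use two more elementary facts.
First, if a nonnegative function on a box is concave in each variable, then its values on a smaller concentric box are comparable.
Second, let $w\geq0$ satisfy $B:D^2w\leq0$ in a box, with $\frac12I\leq B\leq2I$.
Then the minimum of $w$ over an interior closed ball is at most $Cw(x_0)$, for any interior point $x_0$.
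This follows from the usual radial barriers (see \cite{CC}), and $C$ depends only on the dimension, the size of the box, the radius of the ball, and the distances to the boundary.

\subsection{Proof of Proposition \ref{prop:key}}

\begin{proof}
\noindent{\bf Step 1. A bound on the network.}
The slice $\{\eta=\text{const}\}$ through the given point of the window lies outside $\frac12\cQ_k$.
By (N4) and the first fact, $w(0,s_{H_0},\eta)\leq C$ on this slice, where $H_0=\{z_t=0\}$.

The subspace $\{z=0,\ s=s_{H_0}\}$ misses the children.
By Lemma \ref{lem:W}(v), $D_Y^2J=\sH_k(h,0,h')+O(c_0)|(h,h')|$, and $\sH_k$ is injective and trace free.
So there is $B(x)=I+O(c_0)$ on $\R^Y$ that annihilates all $D_Y^2J(x)$.
Lemma \ref{lem:restrict}(i) and the second fact give $\eta_0$ with
\begin{equation}\label{start}
|\eta_0|\leq c_1/10,\qquad w(0,s_{H_0},\eta_0)\leq C.
\end{equation}

\medskip

\noindent{\bf Step 2. Choice of the node.}
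For a large constant $K_*$, let
\[
\Phi(z,\eta,p)=K_*\Big(\sum_i z_i^2/\mu_i^2+|\eta|^2+|p|^2\Big).
\]
Let $w_*$ be the minimum of $w(z_\nu,s_H,\eta)+\Phi(z_\nu,\eta,p)$ over all nodes $\nu=(H,z_\nu,\eta_\nu)$ and all $|\eta-\eta_\nu|_\infty\leq a^2$.

Consider a plane $H$ of the network with $|p|_\infty\leq c_1$, and a point $(z,0,\eta)\in\frac1{10}\cQ_k$ with $z\in H$ and $z_\cE\in a^7\Z^\cE$.
Round $\eta$ to $a^2\Z^Y$.
By \eqref{lattice}, the nodes on $H$ with this value of $\eta_\nu$ and with $(z_\nu)_\cE=z_\cE$ form a cubic lattice of mesh $La$ in the $\cB$-coordinates.
Let $\varrho$ be the distance from $z_\cB$ to this lattice.
Rounding each coordinate, we write $z$ as a convex combination of the surrounding points $z_\nu$, with variance at most $CLa\varrho$.

First take the point in \eqref{start}.
By (N1), one of the surrounding nodes has $w\leq C$.
Thus $w_*\leq c_1^2K_*/16$, if $K_*$ is large enough, independently of $a$.
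For a general point, (N1) and the fact that $\mu_i=1$ on $\cB\cup\{t\}$ give
\begin{equation}\label{average}
w(z,s_H,\eta)+\Phi(z,\eta,p)\geq w_*-CLa\varrho.
\end{equation}

From now on, $\nu=(H,z_\nu,\eta_\nu)$ and $\eta_*$ attain the minimum $w_*$, and $Q'$ is the child at $\nu$.
Since $w\geq0$, we have $|p|\leq c_1/4$ and $(z_\nu,0,\eta_*)\in\frac{c_1}4\cQ_k$.

\medskip

\noindent{\bf Step 3. Estimates at the ports.}
We restrict attention to $|\eta-\eta_\nu|_\infty\leq1/20$, and write
\[
\mathsf e(\eta)=L^2a^4+|\eta-\eta_\nu|^2 .
\]
Subtract from $D_xW$ the first order Taylor polynomial of $D_x(P_k+q)$ at the center of $Q'$, divide by $c_0$, and discard the components in $G_k$.
Call the resulting vector $\mathsf p(x)$.
On the core, $W=P_k+q+c_0f_\nu$, and each monomial of $DT_k$ contains a variable from $Y$.
Hence $\mathsf p_i=\partial_{x_i}f_\nu+O(\mathsf e)$ there, for $i\notin G_k$.
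Define
\[
J(x)=w_*-\Phi(z_\nu,\eta_*,p)-D\Phi(z_\nu,\eta_*,p)\cdot\big(z-z_\nu,\ \eta-\eta_*,\ \mathsf p(x)-p\big).
\]
This is a variation with $h'=0$, and $|J|\leq C$ on the core.

Let $\pi$ be a port of $\nu$, and let $p_\pi$ be the slope of $H(\pi)$.
By Lemma \ref{lem:port} and Taylor's formula,
\[
J(\pi,s,\eta)=w_*-\Phi(\pi,\eta,p_\pi)+O(\mathsf e)\qquad\text{ for }|s|\leq10a^5 .
\]
We apply \eqref{average} at $\pi\in H(\pi)$.
Since $p_\pi-p=O(a^2)$, the lattices \eqref{lattice} of $H$ and $H(\pi)$ differ by a shift of size $O(La^3)$.
Also $\pi-z_\nu=O(a^3)$. Therefore $\varrho\leq CLa^3$, and
\[
w(\pi,s_{H(\pi)},\eta)\geq J(\pi,s,\eta)-C\mathsf e .
\]
The function $w$ is nonnegative and concave on the two lines over $\pi$, which have length of order one.
So its values on the parts of these lines where $|s|\leq11K_2a^5$ agree up to a factor $1+O(a^5)$.
Using also the concavity in $s$ on the core, given by (N2), we obtain
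\begin{equation}\label{ports}
(w-J)(\pi,s,\eta)\geq-C\mathsf e\qquad\text{ for }|s|_\infty\leq3a^5 .
\end{equation}
At the port $z_\nu$, the same comparison along the lines and the choice of $\eta_*$ give
\begin{equation}\label{touch}
(w-J)\big(z_\nu,(0,2a^5),\eta_*\big)\leq CL^2a^4 .
\end{equation}

\medskip

\noindent{\bf Step 4. The lower bound around the child.}
Let $|s|_\infty\leq3a^5$.
By (N3), the bound \eqref{ports} extends from the vertices of $\cR$ to the part of $\{f_\nu=0\}$ over the faces of $\cR$ on which $|\xi_{Y'}|_\infty=4R$.
By \eqref{chord} and (N2),
\begin{equation}\label{shell}
w-J\geq-C\mathsf e\quad\text{ if }|\xi_{Y'}|_\infty=4R\text{ and }|\xi_i|\leq3\mu_i'\text{ for }i\notin Y\cup Y'.
\end{equation}

Fix the coordinates $\xi_i$, $i\notin Y\cup Y'$, in this range, with $|s|_\infty\geq\frac23a^5$.
The remaining variables $(\xi_{Y'},\eta)$ run through an affine subspace $\Pi$ that misses $\frac12Q'$.
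Consider the box $|\xi_{Y'}|_\infty\leq4R$, $|\eta-\eta_\nu|_\infty\leq1/20$ in $\Pi$.
By \eqref{V3}, there is a matrix field $B'$ on $\R^{Y'}$, close to $I$, with $B':D^2_{Y'}\partial_iV=0$ for all $i\notin G_k$.

Let $\tilde J$ be a variation with coefficients $(h,h')$.
In the coordinates $\xi$, the $G_k$-components of the vector $h$ are $O(|h|)$.
Moreover, $P_k$ is affine in $\xi_{Y'}$ and $V$ is affine in $\eta$. Therefore
\[
B':D^2_{Y'}\tilde J=O(a^5)|(h,h')|,\qquad D^2_Y\tilde J=\sH_k(h,0,h').
\]
So there is $B=I+O(a)$ on $\R^Y$ such that the operator
\[
\cL=B':D^2_{Y'}+a^4B:D^2_Y
\]
annihilates all variations.
By Lemma \ref{lem:restrict}(i), $\cL(w-J)\leq0$ in the box.
For $C_2$ large and then $C_3$ large, the function
\[
-C_2\,\mathsf e(\eta)-C_3a^4\big(16nR^2-|\xi_{Y'}|^2\big)
\]
is a strict subsolution of $\cL$.
It lies below $w-J$ on the boundary of the box, by \eqref{shell} and because $w-J\geq-C$.
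Hence $w-J\geq-C\mathsf e$ in the box.

If $|s|_\infty<\frac23a^5$ but $\xi\notin\frac23\cQ_{k+1}$, the square $|s|_\infty\leq3a^5$ through the point misses $\frac12Q'$, by \eqref{near-id}, and we use the concavity in $s$.
Altogether,
\begin{equation}\label{around}
w-J\geq-CL^2a^4\quad\text{ if }\ \xi\notin\tfrac23\cQ_{k+1},\ \ |\eta-\eta_\nu|_\infty\leq3a^2,\ \ |\xi_i|\leq3\mu'_i\ \ (i\notin Y).
\end{equation}
This set contains $\partial Q'$.

\medskip

\noindent{\bf Step 5. The upper bound.}
Take the subspace $\Pi$ through the point in \eqref{touch}, where $\xi_{Y'}=3Re_{i_{k+1}}$.
In the variables $(\xi_{Y'},\eta/a^2)$, the coefficient matrix of $\cL$ is close to the identity.
Apply the second fact to $w-J+CL^2a^4\geq0$ on the part of the box where $|\eta-\eta_\nu|_\infty\leq3a^2$.
We find a point of $\Pi$ with
\[
|\xi_{Y'}-\tfrac34e_{i_{k+1}}|\leq\tfrac1{200},\qquad|\eta-\eta_\nu|\leq a^2,\qquad w-J\leq CL^2a^4 .
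\]
For this value of $\xi_{Y'}$, the function $w-J$ is concave in each of the other coordinates by (N2), and it satisfies \eqref{around}.
By the first fact, $w-J\leq CL^2a^4$ also at the point where all other $\xi_i$ vanish.
By \eqref{near-id}, this point is interior to the window of $Q'$.
Subtracting a constant $CL^2a^4$ from $J$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now fix $a$, so small that all of the above holds and
\[
\Gamma=C_1L^2a^4/\tau\leq a^{-1-900/m}.
\]
Constants in this section may depend on $a$.
An \emph{$\ep$-solution} is a viscosity solution of $F(D^2v,X/\ep+y_0)=0$ for some $y_0$.
Translating an $\ep$-solution and adding an affine function gives another one, which we call a \emph{shift} of it.

\begin{lem}\label{lem:step}
There are $\Lambda_1$ and $\delta_1>0$ such that the following holds for all $\Lambda\geq\Lambda_1$, $0<\delta\leq\delta_1$ and $\ep>0$.
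Let $v$ be an $\ep$-solution in a non-terminal cell $Q$ of generation $k$.
Assume that $v\geq u$ in $Q$ and that $v\leq u+\tau^k\delta$ at a point of its window.
Then there are a child $Q'$ and a shift $v'$ of $v$, defined near $Q'$, such that $v'\geq u$ on $\partial Q'$ and $v'\leq u+\tau^{k+1}\Gamma\delta$ at a point of the window of $Q'$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $v_j$ with $\Lambda_j\to\infty$ and $\delta_j\to0$.
We use the units of the respective cells.
Passing to a subsequence, we may assume that $k$ modulo $m$, the frame, and the profile $W$ are fixed, and that the labels $\lam_j$ converge to some $\lam$.
On $O$, let
\[
w_j=(v_j-u)/\delta_j\geq0,\qquad w(x)=\liminf_{j\to\infty,\ x'\to x}w_j(x').
\]
Then $w\leq1$ at a point of the window.

We claim that $w$ is a supersolution.
If $\psi$ touches $w$ strictly from below at $x$, then $w_j-\psi$ has local minima $x_j\to x$ along a subsequence.
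Let $X_j$ be the corresponding points of $U$.
We have $\Theta(D^2u(X_j))=0$, and the Lipschitz constant of $\Theta$ tends to zero.
So the equation for $v_j$ provides points $Z_j$ and matrices $\Xi_j\to D^2\psi(x)$ with
\begin{equation}\label{limit}
\cM_{\Lambda_j}\big(D^2u(X_j)-D^2u(Z_j)+\delta_j\Xi_j\big)\leq\delta_j^2 .
\end{equation}
Here the Pucci operators are read through the change of variables $X\mapsto x$, whose linear part is independent of $j$ up to a scalar factor.
By \eqref{cone}, $|D^2u(X_j)-D^2u(Z_j)|\leq C\delta_j$.

For large $j$, the point $Z_j$ cannot lie in $\frac12Q''$ for a cell $Q''$ of a later generation.
Indeed, take such a cell of largest generation and apply Lemma \ref{lem:pair} with the roles of the points exchanged.
The number $d$ is then bounded below, because $x$ is at a positive distance from the sets $\frac12Q'$.
So Lemma \ref{lem:pair} applies to $X_j$ and $Z_j$, and gives
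\[
D^2u(Z_j)=D^2W(\tilde x_j,\tilde\lam_j),\qquad|\tilde x_j-x_j|+|\tilde\lam_j-\lam_j|\leq C\delta_j .
\]
Divide \eqref{limit} by $\delta_j$ and pass to the limit.
As $\Lambda_j\to\infty$, we get $D^2\psi(x)+D^2J(x)\leq0$ for some variation $J$. The claim is proved.

Let $Q'$ and $J=\ell+h\cdot D_xW$ be given by Proposition \ref{prop:key}.
Near $\partial Q'$ and near the window of $Q'$, $u$ is $W(\cdot,\lam_j)$ plus an affine function.
So adding a suitable affine function to $v_j(x-\delta_jh)$ gives a shift $v_j'$ that satisfies there
\[
v_j'(x)-u(x)=\delta_j\big(w_j(x-\delta_jh)-J(x)+o(1)\big).
\]
The strict inequalities in Proposition \ref{prop:key} show that $v_j'$ has the required properties for infinitely many $j$, a contradiction.
\end{proof}

Next we show that the oscillations push solutions upward in terminal cells.

\begin{lem}\label{lem:gain}
For every large $\Lambda$ there are $\ep_*,c_*>0$ with the following property.
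Let $Q$ be a cell with finite lifetime $N$, let $\ep\leq\ep_*r_N$, and let $v$ be an $\ep$-solution near $Q$ with $v\geq u$ on $\partial Q$.
Then $v\geq u$ in $Q$.
If $Q$ is terminal, then $v\geq u+c_*\tau^N\ep/r_N$ in $\frac45Q$.
\end{lem}

\begin{proof}
We build a subsolution in a terminal cell.
Rescale $X$ by $r_N$ and functions by $\tau^N$.
The period becomes $\hat\ep=\ep/r_N$, and $\theta$ becomes $\ep_1\theta_0$.
All constants below are uniform, because only finitely many frames and profiles occur.

The Hessian of a terminal profile is affine in $(x,\lam)$.
Let $\mathcal H$ be the range of its linear part.
By Lemma \ref{lem:W}(v) and \eqref{saddle}, each nonzero element of $\mathcal H$ is indefinite on $e_1^\perp$.
By separation, some $A_0>0$ annihilates $\mathcal H$.
For large $\Lambda$ we have $\cM_\Lambda(M)\geq A_0:M+|M|$.
If $\Xi$ is small and $X$ lies in $\frac9{10}$ of the cell, the argument following \eqref{limit} shows that only cells of the same type matter in the infimum defining $G(D^2u(X)+\Xi)$.
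Hence
\begin{equation}\label{kink}
G(D^2u(X)+\Xi)\geq A_0:\Xi+\dist(\Xi,\mathcal H).
\end{equation}
If $\Xi$ vanishes on $e_1^\perp$, then $\dist(\Xi,\mathcal H)\geq c|\Xi|$.

Take a nonzero bump function $0\leq\rho\leq1$, supported where $|\partial_2\theta|\geq c\ep_1$.
Take a smooth domain $\Omega$ inside $\frac9{10}$ of the cell that contains $\frac45$ of it.
Solve
\[
A_0:D^2w_0=1-K_3\rho\ \text{ in }\Omega,\qquad w_0=-1\ \text{ on }\partial\Omega,
\]
with $K_3$ so large that $w_0\geq1$ on $\frac45$ of the cell.
With $y_1$ the first component of $X/\hat\ep+y_0$, $\omega$ as in Proposition \ref{prop:F}, and a small $\ep_2$, set
\[
u_1=u+\hat\ep\ep_2w_0+\hat\ep^2\theta\,\omega(y_1)+\hat\ep^3\omega_1(X,y_1).
\]
The argument of $G$ in $F(D^2u_1,y)$ is $D^2u+\hat\ep(\Xi_1+\Xi_2)+O(\hat\ep^2)$, where
\begin{align*}
\Xi_1&=\omega'\,(e_1\otimes D\theta+D\theta\otimes e_1)+(\omega_1)_{y_1y_1}e_1\otimes e_1,\\
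\Xi_2&=\ep_2\big(D^2w_0+O(\Lambda^{-3})\big).
\end{align*}
Here we used that $\Theta$ depends only on the restriction to $e_1^\perp$.
Since $\dist(\Xi_1,\mathcal H)\geq c\ep_1(\omega')^2$ on the support of $\rho$, \eqref{kink} gives
\[
\hat\ep^{-1}F(D^2u_1,y)\geq A_0:\Xi_1+\rho\big(c\ep_1(\omega')^2-C\ep_2\big)+\ep_2(1-C\Lambda^{-3})-O(\hat\ep),
\]
with $C$ independent of $\Lambda$.
Choose $\omega_1$ smooth and periodic in $y_1$ so that $A_0:\Xi_1+c\ep_1\rho(\omega')^2$ equals its average in $y_1$, which is $c\ep_1\rho\int_0^1(\omega')^2$.
For $\Lambda$ large, then $\ep_2$ small, then $\hat\ep$ small, $u_1$ is a subsolution in $\Omega$.
Moreover, $u_1<u$ near $\partial\Omega$, and $u_1\geq u+\hat\ep\ep_2/2$ on $\frac45$ of the cell.

Where $\theta=0$, $u$ itself solves the oscillatory equation.
Replace $u$ by $\max(u,u_1)$ in the domain $\Omega$ of each terminal cell contained in $Q$; all these cells have generation $N$.
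The result is a subsolution in $Q$, locally a maximum of smooth ones, and it equals $u$ on $\partial Q$.
Comparison with $v$ proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $m\geq2000$ with
\[
\frac{m+1000}{3(m-1)}<\gamma,
\]
and let $n\geq n_0=10^8m^2$.
Fix $\Lambda$ for which Lemmas \ref{lem:step} and \ref{lem:gain} hold, and let $F$ be given by \eqref{def-F}.
By Proposition \ref{prop:F}, $u$ is the effective solution.

For small $\ep$, let $N$ be the largest of the numbers $N_j$ with $\ep\leq\ep_*r_{N_j}$.
Since $N_{j+1}\leq(1+2/m)N_j$ for large $j$, we have
\[
\ep/r_N\geq\ep_*a^{6N/m}.
\]
By construction, some cell $Q$ of generation $k=N/m$ has lifetime $N$.

Suppose that $\|u^\ep-u\|_{L^\infty(U)}\leq\delta_*$, where $\delta_*=a^{N(1+1000/m)}$.
Then $v=u^\ep+\delta_*$ satisfies $u\leq v\leq u+\tau^k\delta$ in $Q$, with $\delta=2\delta_*\tau^{-k}$.
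As $\tau\geq a^6$,
\[
\Gamma^N\delta\leq2a^{94N/m}<\min\{\delta_1,\ c_*\ep/r_N\}
\]
when $\ep$ is small.
We apply Lemma \ref{lem:step} and the first claim of Lemma \ref{lem:gain} alternately, $N-k$ times.
This produces a terminal cell and a shift $v'$ of $v$ such that $v'\geq u$ on the boundary of the cell, and
\[
v'\leq u+\tau^N\Gamma^N\delta<u+c_*\tau^N\ep/r_N
\]
at a point of its window.
This contradicts the second claim of Lemma \ref{lem:gain}. Therefore, taking $\ep_*\leq1$,
\[
\|u^\ep-u\|_{L^\infty(U)}>a^{N(1+1000/m)}=r_N^{\frac{m+1000}{3(m-1)}}\geq\ep^{\frac{m+1000}{3(m-1)}}.
\]
Undoing the initial dilation of $U$ only changes constants, and \eqref{lower} follows.
\end{proof}

\end{document}
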